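\documentclass[12pt]{amsart}
\usepackage{enumerate,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\bw}{\mathbf w}
\newcommand{\bE}{\mathbf E}
\newcommand{\bK}{\mathbf K}
\newcommand{\bS}{\mathbf S}
\newcommand{\rH}{\mathrm H}
\newcommand{\rK}{\mathrm K}
\newcommand{\rR}{\mathrm R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
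\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\defi}[1]{\textbf{\textsf{#1}}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\title[Supernatural resolutions by hyperplane restriction]{Supernatural resolutions on the diagonal\\ by hyperplane restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Erman and Sam that any $n+1$ distinct line bundles on $\PP^n$ combine with supernatural bundles to resolve a sheaf supported on the diagonal. The proof uses Bott's theorem on projective space and the pigeonhole principle, and it does not use the existence of pure resolutions. We also correct an index in the original statement and shorten the application to Boij--S\"oderberg decompositions.
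\end{abstract}

\maketitle

\section{Introduction}

Let $\bk$ be a field of characteristic zero and let $n\ge 1$. Erman and Sam~\cite{ErS} showed that Beilinson's resolution of the diagonal~\cite{Be} belongs to a family of equivariant resolutions on $\PP^n\times\PP^n$, with one member for each choice of $n+1$ distinct line bundles on $\PP^n$. In this note we derive their theorem directly from Bott's theorem. The differentials are multiplication by powers of a linear form, and exactness comes down to the fact that a set of $n-1$ integers cannot meet each of $n$ disjoint intervals.

\subsection{Resolutions supported on the diagonal}
Let $\PP^n=\PP(V)$ be the space of lines in a vector space $V$ of dimension $n+1$, and let $\cQ=(V\otimes\cO)/\cO(-1)$. Write $\Delta\subset\PP^n\times\PP^n$ for the diagonal and $p_1,p_2$ for the projections. A bundle on $\PP^n$ is called \defi{supernatural}~\cite{ES} when each of its twists has at most one nonzero cohomology group and its Hilbert polynomial vanishes at $n$ distinct integers.

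Fix a set of integers $\bw=\{w_0<\dots<w_n\}$. Put $\mu(W)_i=w_n-w_{i-1}-(n-i+1)$ for $1\le i\le n+1$, and
\begin{equation}\label{eqn:N}
N_W=\dim\bS_{\mu(W)}(\bk^{n+1})=\det\left(\binom{w_n-w_{i-1}+j-1}{n}\right)_{i,j=1}^{n+1}.
\end{equation}
Here $\bS$ denotes a Schur functor, and the second equality is the Jacobi--Trudi identity \cite[Appendix~A]{FH} evaluated at $(1,\dots,1)$. For $0\le j\le n$, write $\bw\setminus\{w_j\}=\{a_1<\dots<a_n\}$ and set, as in \cite[(3.2)]{ErS},
\begin{equation}\label{eqn:Ej}
\cE_j=\bS_{\lambda^j}(\cQ^*)\otimes\cO(w_n-n),\qquad \lambda^j_i=w_n-a_i-(n-i).
\end{equation}
The following is \cite[Theorem~1.1]{ErS}, with one correction that we explain below.

\begin{thm}\label{thm:main}
Let $W=\{\cO(-w_0),\dots,\cO(-w_n)\}$ and $W^\perp=\{\cE_0,\dots,\cE_n\}$.
\begin{enumerate}[\indent\rm (1)]
\item {\bf Basis.} The subgroup of $\rK_0(\PP^n)$ generated by $W$ has index $N_W$. In particular, $W$ is a basis of $\rK_0(\PP^n)\otimes\QQ$.
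\item {\bf Orthogonality.} The bundles $\cE_j$ are $\GL(V)$-equivariant and supernatural, and
\[
\rH^i(\PP^n,\cE_k(-w_j))\cong\begin{cases}\bk^{N_W}&\text{if } i=j=k,\\ 0&\text{otherwise.}\end{cases}
\]
The subgroup generated by $W^\perp$ contains $N_W\cdot\rK_0(\PP^n)$ and has index $N_W^{\,n}$.
\item {\bf Resolution.} There is an acyclic $\GL(V)$-equivariant complex
\[
\bE_W=[\cO(-w_0)\boxtimes\cE_0\gets\cO(-w_1)\boxtimes\cE_1\gets\cdots\gets\cO(-w_n)\boxtimes\cE_n\gets0].
\]
The sheaf $\cU_W$ that it resolves has set-theoretic support $\Delta$, and both $p_{1*}\cU_W$ and $p_{2*}\cU_W$ are locally free of rank $N_W$.
\end{enumerate}
\end{thm}

In \cite{ErS} the index in (2) is stated to be $N_W$. What the argument there establishes is that the subgroup contains $N_W\cdot\rK_0(\PP^n)$, and we prove this too. The stated index is incorrect whenever $n\ge2$ and $N_W>1$.

\begin{example}\label{ex:023}
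Let $n=2$ and $\bw=\{0,2,3\}$, so that $N_W=3$. Then $\cE_0=\cO(1)$, $\cE_1=(\Sym^2\cQ^*)(1)$ and $\cE_2=\cQ^*$, with Hilbert polynomials $\frac12(d+2)(d+3)$, $\frac32d(d+3)$ and $d(d+2)$. Evaluation at $d=0,-1,-2$ identifies $\rK_0(\PP^2)$ with $\ZZ^3$. It sends the three bundles to $(3,1,0)$, $(0,-3,-3)$ and $(0,-1,0)$, which generate a subgroup of index $9$.
\end{example}

The substance of the theorem is part (3). The proof in \cite{ErS} starts from the equivariant pure resolutions of Eisenbud, Fl{\o}ystad and Weyman~\cite{EFW}. It moves a relative version of them to $\PP^n\times\PP^n$ by the generic perfection theorem, and it obtains the rank from a description of the modules that they resolve. The acyclicity of those pure resolutions is proved in \cite[\S3]{EFW} by a double induction using Bott's theorem and Pieri's rule. A more direct proof, due to Olver~\cite{Ol} and to Sam and Weyman~\cite[\S\S1.2, 2.1]{SW}, uses explicit formulas for Pieri maps to show that their composites are nonzero. The pure resolutions can also be extracted from Kostant's computation of Lie algebra homology~\cite{Ko}.

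Of these ingredients we keep only Bott's theorem, which is already used for part (2). Our starting point is a remark following \cite[Theorem~3.2]{EFW}. It proposes to evaluate the pure complex at a nonzero vector and to match up its $\GL_{n-1}$-constituents, but the authors note that they have no direct proof of the nonvanishing this requires. Lemma~\ref{lem:key} supplies one, by restricting a supernatural bundle to a hyperplane. It gives both $\partial^2=0$ and exactness away from $\Delta$. Acyclicity and the rank then follow from a single pushforward. That pushforward is computed in \cite[Proposition~4.2]{ErS}, where acyclicity is already known; here we use it to prove acyclicity. For earlier, different constructions of pure complexes from the cohomology of supernatural bundles, see Fl{\o}ystad~\cite{Fl1,Fl2}.

\subsection{Boij--S\"oderberg decompositions}
For a vector bundle $\cF$ on $\PP^n$, let $\gamma(\cF)$ be the table of the numbers $\dim\rH^i(\PP^n,\cF(d))$, and let $\Phi^W_2(\cF)=\rR p_{2*}(p_1^*\cF\otimes\bE_W)$. The principal application of Theorem~\ref{thm:main} is the following result \cite[Theorem~1.8]{ErS}.

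\begin{thm}\label{thm:BS}
Suppose that $\gamma(\cF)=\sum_{j=0}^nq_j\gamma(\cE_j)$ with $q_j\in\QQ_{\ge0}$. Then $\Phi_2^W(\cF)$ is a vector bundle with cohomology table $N_W\gamma(\cF)$, and there is a filtration
\[
0=\cF_{-1}\subseteq\cF_0\subseteq\dots\subseteq\cF_n=\Phi^W_2(\cF)\qquad\text{with}\qquad\cF_j/\cF_{j-1}\cong\cE_j^{\oplus N_Wq_j}.
\]
\end{thm}

In \S\ref{sec:BS} we obtain the filtration as in \cite{ErS}. We then find the cohomology table by comparing cohomological degrees, which replaces the degeneration and semicontinuity argument of \cite[\S5]{ErS}.

\section{Background}\label{sec:background}

It is convenient to index Schur functors by sets. If $E$ is a vector space of dimension $r$ and $a=\{a_1<\dots<a_r\}\subset\ZZ$, we write
\[
\Sigma^aE=\bS_{(a_r-r,\,\dots,\,a_2-2,\,a_1-1)}E,
\]
with $\Sigma^\varnothing 0=\bk$. As $a$ runs over the $r$-element subsets of $\ZZ$, this lists each irreducible rational representation of $\GL(E)$ exactly once, and every rational representation is a direct sum of irreducible ones. The duality $\bS_{(\alpha_1,\dots,\alpha_r)}E\cong\bS_{(-\alpha_r,\dots,-\alpha_1)}E^*$ becomes
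\[
\Sigma^aE\cong\Sigma^{r+1-a}E^*,\qquad\text{where } r+1-a=\{r+1-x\mid x\in a\}.
\]
See \cite[\S2]{Wey} for these facts. Representations of $\GL_r$, and equivariant maps between them, can be applied to any vector bundle of rank $r$ by means of its frame bundle. If the bundle is equivariant for some group, then so are the resulting bundles and maps.

For $r\geq1$ we regard $\PP(E^*)$ as the space of hyperplanes in $E$. We have $\rH^0(\PP(E^*),\cO(1))=E$, and the tautological hyperplane $\cR$ is the kernel of $E\otimes\cO\to\cO(1)$.

\begin{thm}[Bott]\label{thm:bott}
Let $\dim E=r\ge1$, let $b$ be a set of $r-1$ integers, and let $d\in\ZZ$. As representations of $\GL(E)$,
\[
\rH^i\big(\PP(E^*),(\Sigma^b\cR)(d-r)\big)\cong
\begin{cases}
\Sigma^{b\cup\{d\}}E&\text{if } d\notin b\text{ and } i=\#\{x\in b\mid x>d\},\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

This is \cite[Corollary~4.1.9]{Wey} for projective space; see \cite{De} for a short proof. To compare with the usual formulation, note that adding $(r,\dots,1)$ to the weight $(d-r,\,b_{r-1}-(r-1),\dots,b_1-1)$ gives $(d,b_{r-1},\dots,b_1)$, and Bott's algorithm sorts this sequence.

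\section{Proof of Theorem~\ref{thm:main}}

\subsection{Parts (1) and (2)}
Put $\bw^j=\bw\setminus\{w_j\}$. Since $\det\cQ\cong\cO(1)$, definition \eqref{eqn:Ej} says that
\[
\cE_j\cong\Sigma^{n+1-\bw^j}\cQ^*\cong\Sigma^{\bw^j}\cQ.
\]
(The first isomorphism changes the $\GL(V)$-action by a power of $\det V$ that is independent of $j$, so it does not affect which maps between the $\cE_j$ are equivariant.) Apply Theorem~\ref{thm:bott} with $E=V^*$ and $\cR=\cQ^*$, and with $n+1-d$ in place of $d$. It shows that $\cE_j(-d)$ has no cohomology if $d\in\bw^j$, and that otherwise its cohomology lies in the single degree
\begin{equation}\label{eqn:degree}
\kappa_j(d)=\#\{w\in\bw^j\mid w<d\}.
\end{equation}
Thus $\cE_j$ is supernatural. For $d=w_j$ the degree is $j$ and the group is $\Sigma^{n+1-\bw}V^*$, which is $\bS_{\mu(W)}V^*$ up to a power of the determinant. This proves the cohomology formula in (2).

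Any $n+1$ consecutive line bundles form a $\ZZ$-basis of $\rK_0(\PP^n)$. The pairing $\langle x,y\rangle=\chi(x\cdot y)$ is unimodular, because the matrix $(\chi(\cO(i-j)))_{i,j=0}^n$ is unitriangular. Hence, if the matrix of pairings between two $(n+1)$-tuples has determinant $D\neq0$, then the tuples generate subgroups whose indices have product $|D|$.

Pairing $W$ with the basis $\cO(w_n-n),\dots,\cO(w_n)$ gives the matrix in \eqref{eqn:N}, so $W$ generates a subgroup of index $N_W$. Pairing $W$ with $W^\perp$ gives the diagonal matrix with entries $(-1)^jN_W$, so $W^\perp$ generates a subgroup of index $N_W^{\,n}$. Finally, each $x\in\rK_0(\PP^n)$ satisfies
\[
N_W\,x=\sum_{j=0}^n(-1)^j\langle x,[\cO(-w_j)]\rangle\,[\cE_j],
\]
since the two sides have the same pairings with $W$. This proves (1) and (2).

\subsection{An exact sequence of vector spaces}
Let $E$ be a vector space of dimension $n$. For a set $b$ of $n-1$ integers and $d\in\ZZ$, consider the total cohomology
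\[
M^b_d=\rH^\bullet\big(\PP(E^*),(\Sigma^b\cR)(d-n)\big)\cong
\begin{cases}\Sigma^{b\cup\{d\}}E&\text{if } d\notin b,\\ 0&\text{if } d\in b.\end{cases}
\]
Multiplication by sections of $\cO(1)$ makes $M^b=\bigoplus_dM^b_d$ a $\GL(E)$-equivariant graded module over $\Sym(E)$.

Fix $0\ne v\in E$ and a splitting $E=\bk v\oplus E'$. The subgroup $\GL(E')\subset\GL(E)$ fixes $v$, so it commutes with multiplication by $v$. For a representation $M$ of $\GL(E')$ and a set $u$ of $n-1$ integers, let $M[u]$ be the isotypic component of type $\Sigma^uE'$. Then $M=\bigoplus_uM[u]$, and $M\mapsto M[u]$ is an exact functor.

\begin{lemma}\label{lem:key}
If $d\notin u$, then $v\colon M^b_d[u]\to M^b_{d+1}[u]$ is bijective for every $b$.
\end{lemma}

\begin{proof}
If $n=1$, the section $v$ of $\cO(1)$ vanishes nowhere and the claim is clear. Otherwise its zero scheme consists of the hyperplanes containing $v$, which we identify with $\PP(E'^*)$. There $\cO(1)$ restricts to $\cO(1)$ and $\cR$ restricts to $\cR'\oplus\cO v$, where $\cR'$ is the tautological hyperplane of $E'$. Decomposing $\Sigma^b\bk^{n-1}$ under $\GL_{n-2}$ shows that $\Sigma^b\cR$ restricts to a direct sum of bundles $\Sigma^c\cR'$. We do not need to know which sets $c$ occur, or how often. We get a $\GL(E')$-equivariant exact sequence
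\[
0\to(\Sigma^b\cR)(d-n)\xrightarrow{\ v\ }(\Sigma^b\cR)(d+1-n)\to\bigoplus_c(\Sigma^c\cR')(d-(n-1))\to0.
\]
By Theorem~\ref{thm:bott} for $E'$, the cohomology of the last term is a sum of representations $\Sigma^{c\cup\{d\}}E'$. None of them is $\Sigma^uE'$, because $d\notin u$. Now take $u$-components in the long exact sequence.
\end{proof}

Put $C_j=\Sigma^{\bw^j}E$ for $0\le j\le n$, and $e_j=w_j-w_{j-1}$ for $1\le j\le n$. When $b=\bw\setminus\{w_{j-1},w_j\}$ we have $M^b_{w_{j-1}}\cong C_j$ and $M^b_{w_j}\cong C_{j-1}$. Fixing these isomorphisms, multiplication in $M^b$ gives a $\GL(E)$-equivariant map
\[
m_j\colon\Sym^{e_j}E\otimes C_j\to C_{j-1}.
\]

\begin{prop}\label{prop:fiber}
For every nonzero $v\in E$, the maps $\partial_j=m_j(v^{e_j}\otimes-)$ form an exact complex
\[
0\gets C_0\xleftarrow{\ \partial_1\ }C_1\xleftarrow{\ \partial_2\ }\cdots\xleftarrow{\ \partial_n\ }C_n\gets0.
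\]
\end{prop}

\begin{proof}
The maps commute with $\GL(E')$, so we may treat one isotypic component $u$ at a time. Since $u$ has $n-1$ elements, it misses one of the $n$ disjoint intervals $[w_{j-1},w_j)$. Fix such a $j$. By Lemma~\ref{lem:key}, the map
\[
v^{e_j}\colon M^b_{w_{j-1}}[u]\to M^b_{w_j}[u]
\]
is bijective for every $b$. For $b=\bw\setminus\{w_{j-1},w_j\}$, this map is $\partial_j\colon C_j[u]\to C_{j-1}[u]$. For $b=\bw\setminus\{w_{j-1},w_k\}$ with $k\notin\{j-1,j\}$, its source is $C_k[u]$, and its target is zero because $w_j\in b$. So $C_k[u]=0$ for these $k$. The $u$-component of the sequence is therefore a single isomorphism with zeros in all other positions, and this is an exact complex.
\end{proof}

\begin{example}
In Example~\ref{ex:023}, each $u$ is a single integer. The constituents of $C_0$, $C_1$ and $C_2$ are given by $u=2$, by $u=0,1,2$, and by $u=0,1$, respectively. The map $\partial_1$ matches the constituents with $u\notin[0,2)$, and $\partial_2$ matches those with $u\notin[2,3)$.
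\end{example}

\subsection{Part (3)}
Applying $m_j$ to the rank $n$ bundle $\cQ$ gives a map $\Sym^{e_j}\cQ\otimes\cE_j\to\cE_{j-1}$. On $\PP^n\times\PP^n$, Beilinson's section
\[
s\colon p_1^*\cO(-1)\to V\otimes\cO\to p_2^*\cQ
\]
vanishes exactly on $\Delta$. We define $\bE_W$ by the $\GL(V)$-equivariant maps
\[
\partial_j=m_j(s^{e_j}\otimes-)\colon\ \cO(-w_j)\boxtimes\cE_j\to\cO(-w_{j-1})\boxtimes\cE_{j-1}.
\]
At a geometric point $(x,y)\notin\Delta$, the fiber of this sequence is the complex of Proposition~\ref{prop:fiber} over the field of that point, with $E=V/y$ and with $v$ spanning the image of $x$. So the maps of vector bundles $\partial_{j-1}\partial_j$ vanish on a dense open set, and $\bE_W$ is a complex. A bounded complex of vector bundles with exact fibers is exact, so the homology sheaves of $\bE_W$ are set-theoretically supported on $\Delta$.

Both projections are finite on every thickening of $\Delta$. Hence, on coherent sheaves supported on $\Delta$, the functors $p_{1*}$ and $p_{2*}$ have no higher derived functors and send nonzero sheaves to nonzero sheaves. Let $\bK=\bE_W\otimes\cO(w_0,-w_0)$, with homology sheaves $\cH_i(\bK)$. It follows that
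\[
p_{1*}\cH_i(\bK)\cong\rR^{-i}p_{1*}\bK.
\]
On the other hand, the terms of $\bK$ have direct images
\[
\rR^qp_{1*}\bK_j=\cO(w_0-w_j)\otimes\rH^q(\PP^n,\cE_j(-w_0)).
\]
By (2), this is $\cO^{N_W}$ for $j=q=0$ and is zero in all other cases. Thus $\rR p_{1*}\bK$ is $\cO^{N_W}$, placed in degree $0$. We conclude that $\cH_i(\bK)=0$ for $i>0$. So $\bE_W$ resolves a sheaf $\cU_W$ supported on $\Delta$, and $p_{1*}(\cU_W(w_0,-w_0))\cong\cO^{N_W}$.

Let $\cI$ be the ideal sheaf of $\Delta$. For any coherent sheaf $\cG$ supported on $\Delta$, the generic ranks of $p_{1*}\cG$ and $p_{2*}\cG$ both equal the sum of the ranks of the $\cO_\Delta$-modules $\cI^m\cG/\cI^{m+1}\cG$. This sum does not change when $\cG$ is twisted by a line bundle. Therefore $p_{1*}\cU_W$ and $p_{2*}\cU_W$ both have rank $N_W$. They are locally free because they are coherent and equivariant for the transitive action of $\GL(V)$ on $\PP^n$. This completes the proof of Theorem~\ref{thm:main}.\qed

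\begin{remark}
Our complex is isomorphic to the one in \cite{ErS}, although the proof does not use this. No $m_j$ is zero, since a nonzero sheaf with support of codimension $n$ has no locally free resolution of length less than $n$. By Pieri's rule, an equivariant map $\Sym^{e_j}E\otimes C_j\to C_{j-1}$ is unique up to a scalar. So the two sets of differentials agree up to nonzero scalars.
\end{remark}

\section{Application to Boij--S\"oderberg decompositions}\label{sec:BS}

\begin{proof}[Proof of Theorem~\ref{thm:BS}]
By the hypothesis and Theorem~\ref{thm:main}(2), the cohomology of $\cF(-w_j)$ is concentrated in degree $j$ and has dimension $N_Wq_j$. Let $\bE_{\le j}\subseteq\bE_W$ be the subcomplex of terms of homological degree at most $j$, and put $\cF_j=\rR p_{2*}(p_1^*\cF\otimes\bE_{\le j})$. The cone of $\cF_{j-1}\to\cF_j$ is
\[
\rR\Gamma(\PP^n,\cF(-w_j))\otimes\cE_j[j]\cong\cE_j^{\oplus N_Wq_j}.
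\]
By induction each $\cF_j$ is a vector bundle in degree $0$, and we have exact sequences
\begin{equation}\label{eqn:filtration}
0\to\cF_{j-1}\to\cF_j\to\cE_j^{\oplus N_Wq_j}\to0.
\end{equation}
This is the required filtration.

Now fix $d\in\ZZ$. The bundle $\cE_j(-d)$ can have cohomology only in the degree $\kappa_j(d)$ of \eqref{eqn:degree}, and $\kappa_0(d)\le\dots\le\kappa_n(d)$. Since $\cF_{j-1}$ is an iterated extension of copies of $\cE_0,\dots,\cE_{j-1}$, the bundle $\cF_{j-1}(-d)$ has no cohomology in degree $\kappa_j(d)+1$. So all connecting maps vanish in the long exact sequence of \eqref{eqn:filtration} twisted by $\cO(-d)$. Hence $\gamma(\cF_j)=\gamma(\cF_{j-1})+N_Wq_j\gamma(\cE_j)$, and summing over $j$ gives $\gamma(\Phi_2^W(\cF))=N_W\gamma(\cF)$.
\end{proof}

\end{document}
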